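\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Friendly pushforwards and the sharp decay exponent]{Good functions, friendly pushforwards, and the sharp decay exponent}
\author{Claude}
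\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pushforward of an absolutely $\alpha$-decaying Federer measure by a nonsingular $l$-nondegenerate embedding of class $C^l$ is friendly, and is decaying with every exponent below $\alpha/l$. This holds over $\R$ and over all ultrametric local fields. The theorems of Kleinbock, Lindenstrauss and Weiss over $\R$, and of Beresnevich, Datta and Ghosh over $\Q_p$, require class $C^{l+1}$ and give the exponent $\alpha/(2^{l+1}-2)$. We show that the hypotheses on the measure are necessary, that $\alpha/l$ cannot be increased, and that the endpoint $\alpha/l$ holds in one variable but can fail in several. As an application, the Kleinbock--Tomanov conjecture on self-similar measures remains true without the open set condition and without nonsingularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

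The proof of the Baker--Sprind\v{z}uk conjecture by Kleinbock and Margulis \cite{KM} rests on an estimate for sublevel sets: if a $C^l$ map $\f=(f_1,\dots,f_n)$ of $d$ real variables is $l$-nondegenerate, then the linear combinations of $1,f_1,\dots,f_n$ are locally $(C,1/dl)$-good for Lebesgue measure. Kleinbock, Lindenstrauss and Weiss \cite{KLW} extended the theory to fractal measures. They showed that friendly measures are strongly extremal, and that nondegenerate images of absolutely decaying Federer measures are friendly. Their argument needs the map to be $C^{l+1}$, and it turns the decay exponent $\alpha$ of the measure into $\alpha/(2^{l+1}-2)$; see \cite[Proposition~7.3]{KLW}. The ultrametric theory was developed by Kleinbock and Tomanov \cite{KT}. Beresnevich, Datta and Ghosh \cite{BDG} proved the pushforward theorem over $\Q_p$, with the same smoothness and the same exponent as in \cite{KLW}, and deduced Conjecture~FP of \cite{KT}.

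Two partial refinements are known over $\R$. Das, Fishman, Simmons and Urba\'nski \cite[Theorem~1.3]{DFSU1} treat maps of class $C^{l+\eps}$ and a wider class of measures, with the weaker conclusion that the image is weakly quasi-decaying. Fishman, Merrill and Simmons \cite[\S\S3.2--3.3]{FMS} obtain every exponent below $\alpha$ for neighbourhoods of $C^2$ graphs and of quadrics, and for images under $C^2$ diffeomorphisms. They point to the singularities of general hyperplane sections as the obstacle to going further.

In this paper we remove the extra derivative and find the sharp exponent, by one argument that works over $\R$ and over ultrametric local fields of any characteristic. At this level of smoothness the pushforward theorem has a converse, so it characterises the absolutely decaying Federer measures.

\section{Main results}

The definitions are collected in Section~\ref{prelim}. Throughout, $K$ is $\R$ or an ultrametric local field, $U\subset K^d$ is open, and $l\ge1$ is an integer. An \emph{embedding} is a map which is a homeomorphism onto its image.

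\begin{theorem}\label{main}
Let $\mu$ be an absolutely decaying Federer measure on $U$, and let $\f:U\to K^n$ be a $C^l$ embedding which is nonsingular and $l$-nondegenerate at $\mu$-almost every point. Then $\f_\star\mu$ is friendly. If $\mu$ is absolutely $\alpha$-decaying, then $\f_\star\mu$ is $\gamma$-decaying for every $0<\gamma<\alpha/l$.
\end{theorem}

Thus only the derivatives that occur in the definition of $l$-nondegeneracy are needed. The next theorem says that the class of measures cannot be enlarged.

\begin{theorem}\label{converse}
Fix $l\ge1$, and let $\mu$ be a measure on $U$. Suppose that $\f_\star\mu$ is friendly for every $n$ and every $C^l$ embedding $\f:U\to K^n$ which is nonsingular and $l$-nondegenerate at all points. Then $\mu$ is absolutely decaying and Federer.
\end{theorem}

We turn to the exponent. Let $\bv(x)=(x^\beta)_{1\le|\beta|\le l}$ be the Veronese map of degree $l$, with $x_1,\dots,x_d$ as its first coordinates. It is a nonsingular $l$-nondegenerate embedding.

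\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] Let $\mu$ be absolutely decaying and Federer. If $\bv_\star\mu$ is $\gamma$-decaying, then $\mu$ is absolutely $l\gamma$-decaying.
\item[(ii)] If $d=1$, then Theorem~\ref{main} also holds for $\gamma=\alpha/l$.
\item[(iii)] Let $d\ge2$, $0<\alpha\le1$ and $\operatorname{char}K\ne2$. There are an absolutely $\alpha$-decaying Federer probability measure $\mu$ on $K^d$ and a polynomial embedding $\f$, nonsingular and $l$-nondegenerate at all points, such that $\f_\star\mu$ is not $(C,\alpha/l)$-decaying, for any $C$, on any open set meeting its support.
\end{enumerate}
\end{theorem}

By (i), the division of the exponent by $l$ is unavoidable for every measure. In (iii) the range of $\alpha$ is the whole possible range, because a ball is covered by $O(1/\eps)$ slabs of relative width $\eps$.

Our last theorem gives the Diophantine consequences. Here $\Q_\nu$ is $\Q_p$ or $\R$.

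\begin{theorem}\label{dioph}
Let $U\subset\Q_\nu^d$ be open. Let $\mu$ be either a nonzero absolutely decaying measure on $U$, or a self-similar measure with $\mu(U)=1$ whose support lies in no affine hyperplane. Let $\cA$ be an affine subspace of $\Q_\nu^n$, and let $\f:U\to\cA$ be continuous and nondegenerate in $\cA$ at $\mu$-almost every point. Then $\omega(\f_\star\mu)=\omega(\cA)$. If $\cA=\Q_\nu^n$, then $\f_\star\mu$ is strongly extremal.
\end{theorem}

This strengthens \cite[Theorems~2.2 and~2.3]{BDG}. It assumes no Federer condition, no open set condition, no nonsingularity and no extra derivative. Over $\R$, and for $C^{l+\eps}$ embeddings, the first two conditions had already been removed in \cite{DFSU1,DFSU2}.

\subsection{Difficulties at minimal smoothness}
\begin{itemize}
\item The proofs in \cite{KLW,BDG} use induction on the order of a nonvanishing derivative. Each step needs a bound for the next derivative and roughly halves the exponent. We use no induction on $l$. We sort points according to which homogeneous part of the Taylor polynomial dominates at each scale.
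\item The zero sets in question can be singular, and the Taylor remainder is $o(r^l)$ with no rate. We therefore work with sets defined by inequalities between Taylor coefficients, and never with the zero sets themselves.
\item In characteristic $p$ all first derivatives of a nonconstant form may vanish. The hyperplanes to which we apply decay come from Lemma~\ref{periods}, which does not depend on the characteristic.
\end{itemize}

\subsection*{Remarks}
\begin{enumerate}
\item Some injectivity is implicit in \cite[Theorem~2.1]{BDG} and explicit in \cite{DFSU1}. If $\f$ superimposes Haar measure and a standard Cantor measure, then the image is not Federer. Theorem~\ref{main} applies to the restriction of $\f$ to a small neighbourhood of any nonsingular point, whether or not $\f$ is injective.
\item Nonsingularity cannot be dropped from Theorem~\ref{main}; see \S\ref{singular}.
\item For $C^{l+1}$ maps the loss at the endpoint is at most a power of a logarithm, and no fixed power suffices for all measures; see Proposition~\ref{key}(a) and \eqref{loglower}. We do not determine the best form of the loss for maps that are only $C^l$.
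\end{enumerate}

\section{Preliminaries}\label{prelim}

\subsection{Notation}
If $K$ is ultrametric, we normalise $|\cdot|$ so that a uniformiser has absolute value $1/b$, where $b$ is the cardinality of the residue field. The space $K^d$ carries the supremum norm, and $B(x,r)$ is the closed ball of radius $r>0$. For a closed set $E$ we put $E^{(r)}=\{y:\dist(y,E)\le r\}$. Hyperplanes are affine and are denoted by $\Pi$. Measures are Borel and locally finite. The image of an embedding $\f:U\to K^n$ is closed in some open subset of $K^n$, and $\f_\star\mu$ is regarded as a measure on that set. We write $\|g\|_B=\sup_B|g|$ and $\|g\|_{\mu,B}=\|g\|_{B\cap\supp\mu}$, and use $\ll$, $\gg$, $\asymp$ in the usual way.

\subsection{Good functions and friendly measures}
We follow \cite{KLW,KT}. A function $g$ is \emph{$(C,\alpha)$-good on $U$} with respect to $\mu$ if
\begin{equation}\label{good}
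\mu\{x\in B:|g(x)|<\eps\|g\|_{\mu,B}\}\le C\eps^\alpha\mu(B)
\end{equation}
for all $\eps>0$ and all balls $B\subset U$ centred in $\supp\mu$. It is \emph{absolutely} $(C,\alpha)$-good if this holds with $\|g\|_B$ in place of $\|g\|_{\mu,B}$. By approximation it makes no difference whether balls are open or closed, nor, if the norm of $g$ is nonzero, whether the inequality defining the set is strict.

The measure $\mu$ is \emph{(absolutely) $(C,\alpha)$-decaying on $U$} if all affine functions are (absolutely) $(C,\alpha)$-good on $U$. It is \emph{$D$-Federer on $U$} if $\mu(B(x,3r))\le D\mu(B(x,r))$ whenever $x\in\supp\mu$ and $B(x,3r)\subset U$. We call $\mu$ \emph{Federer}, \emph{(absolutely) $\alpha$-decaying} or \emph{(absolutely) decaying} if almost every point has a neighbourhood on which the corresponding property holds, for some values of the omitted constants. It is \emph{nonplanar} if all hyperplanes are null, and \emph{friendly} if it is Federer, nonplanar and decaying.

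Up to a change of constant, absolute $(C,\alpha)$-decay on $U$ is equivalent to
\begin{equation}\label{slab}
\mu\big(B(x,r)\cap\Pi^{(w)}\big)\ll (w/r)^\alpha\mu(B(x,r))
\end{equation}
for all $x\in\supp\mu$, $B(x,r)\subset U$, $w>0$ and all $\Pi$. Indeed, let $L$ be affine with linear part $\ell\ne0$, and let $B=B(x,r)$. Then $|L(y)|=\|\ell\|\dist(y,L^{-1}(0))$ and $\|L\|_B\gg r\|\ell\|$. Also $\|L\|_B\le4r\|\ell\|$ as soon as $|L|\le\frac12\|L\|_B$ somewhere in $B$. For Federer measures, none of the above notions depends on the choice of norm.

\begin{lemma}\label{autofed}
Let $\mu$ be absolutely $(C,\alpha)$-decaying on $U$. If $K=\R$, then $\mu$ is $D$-Federer on $U$ with $D=D(C,\alpha,d)$. For every $K$, if $B=B(x,r)$ with $x\in\supp\mu$ and $B^{(r)}\subset U$, then $\mu(B^{(r)})\ll\mu(B)$.
\end{lemma}

\begin{proof}
If $K$ is ultrametric, then $B^{(r)}=B$. If $K=\R$, then $B(x,t)\setminus B(x,(1-\delta)t)$ lies in the $\delta t$-neighbourhoods of $2d$ hyperplanes. For a fixed small $\delta$, \eqref{slab} gives $\mu(B(x,t))\le2\mu(B(x,(1-\delta)t))$. Now iterate.
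\end{proof}

\subsection{$C^l$ maps and nondegeneracy}
For $K=\R$ the class $C^l$ is the usual one, and we put $D_\beta=\partial_\beta/\beta!$. Let $K$ be ultrametric. Write $\Phi_\beta g$ for the divided difference of $g$ of order $\beta_i$ in the $i$-th variable, $1\le i\le d$. As in \cite{Sc,KT}, $g$ is $C^l$ if, over every ball in its domain, each $\Phi_\beta g$ with $|\beta|\le l$ extends continuously to coinciding nodes. The extension is denoted by $\bar\Phi_\beta g$, and $D_\beta g(x)$ is its value when, for each $i$, all nodes in the $i$-th variable equal $x_i$. Then $\partial_\beta=\beta!D_\beta$.

For a polynomial $P$ we have $P(x+h)=\sum_\beta D_\beta P(x)h^\beta$. If $\deg P\le l$, then equivalence of norms and rescaling give
\begin{equation}\label{norms}
\|P\|_{B(x,r)}\asymp\max_\beta|D_\beta P(x)|\,r^{|\beta|},
\end{equation}
with constants depending only on $K,d,l$. The next lemma is proved in the Appendix.

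\begin{lemma}\label{taylor}
Let $g$ be $C^l$ on $U$ and let $B_0\subset U$ be a ball. There is a bounded nondecreasing function $\theta\ge0$, with $\theta(r)\to0$ as $r\to0$, such that
\begin{equation}\label{tay}
\Big|g(y)-\sum_{|\beta|\le l}D_\beta g(x)(y-x)^\beta\Big|\le\theta(\|y-x\|)\,\|y-x\|^l\qquad(x,y\in B_0).
\end{equation}
If $g$ is $C^{l+1}$, one can take $\theta(r)\ll r$.
\end{lemma}

A $C^1$ map $\f$ is \emph{nonsingular} at $x$ if its derivative at $x$ has rank $d$. By Lemma~\ref{taylor} with $l=1$, it is then bi-Lipschitz near $x$. A map $\f:U\to\cA$ is \emph{$l$-nondegenerate in $\cA$} at $x$ if it is $C^l$ near $x$ and the vectors $D_\beta\f(x)$, $1\le|\beta|\le l$, span the linear part of $\cA$. It is \emph{nondegenerate in $\cA$} at $x$ if this holds for some $l$. We omit $\cA$ when $\cA=K^n$. In characteristic zero this is the usual definition; in positive characteristic it is less restrictive than the one using $\partial_\beta$. We put
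\[
\cL_\f=\Big\{c_0+\sum_{i=1}^nc_if_i:c_i\in K\Big\},\qquad
\cS_\f=\Big\{c_0+\sum_{i=1}^nc_if_i:\max_{0\le i\le n}|c_i|=1\Big\}.
\]

\subsection{Self-similar measures and Diophantine exponents}
A \emph{self-similar measure} on $\Q_\nu^d$ is a probability measure with $\mu=\sum_iw_i(h_i)_\star\mu$, where the sum is finite, $w_i>0$, and the $h_i$ are contracting similitudes. Over $\R$ we allow all Euclidean similitudes. Over $\Q_p$ similitudes are understood to be affine maps.

For $y\in\Q_\nu^n$, let $\omega(y)$ be the supremum of those $v$ for which $|q_0+q\cdot y|_\nu\le\|(q_0,q)\|_\infty^{-v}$ has infinitely many solutions $(q_0,q)\in\Z^{n+1}$. The exponent of a measure is the essential supremum of $\omega(\cdot)$, and $\omega(\cA)$ is the exponent of Haar measure on $\cA$. A measure is \emph{strongly extremal} if almost no point is very well multiplicatively approximable in the sense of \cite{KT}.

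\section{Proofs of Theorem~\ref{main} and Theorem~\ref{dioph}}

Both theorems follow from the next proposition, which sharpens \cite[Proposition~7.3]{KLW} and \cite[Proposition~4.1]{BDG}. It is proved in Sections~\ref{dominant}--\ref{complete}.

\begin{proposition}\label{key}
Let $\f:U\to K^n$ be a $C^l$ map which is $l$-nondegenerate at $x_0$, and let $\mu$ be absolutely $(C,\alpha)$-decaying on $U$. There are a neighbourhood $V\subset U$ of $x_0$ and a function $\Psi$, with $\Psi(\eps)\ll_\delta\eps^{-\delta}$ for every $\delta>0$, such that
\begin{equation}\label{keyeq}
\mu\{x\in B:|g(x)|\le\eps\|g\|_B\}\le\Psi(\eps)\,\eps^{\alpha/l}\mu(B)
\end{equation}
for all $g\in\cS_\f$, all $0<\eps\le1$ and all balls $B\subset V$ centred in $\supp\mu$. Moreover:
\begin{enumerate}
\item[(a)] if $\f$ is $C^{l+1}$, one can take $\Psi(\eps)\ll\log^A(2/\eps)$ for some $A>0$;
\item[(b)] one can take $\Psi$ constant if
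\begin{equation}\label{thick}
\mu(B(x,s))\ll(s/r)^{d-1+\alpha}\mu(B(x,r))
\end{equation}
whenever $x\in\supp\mu$, $0<s\le r$ and $B(x,r)\subset U$;
\item[(c)] one can take $\Psi$ constant if $\operatorname{char}K=0$ and $\f$ is polynomial of degree at most $l$.
\end{enumerate}
\end{proposition}

In particular, for each $\gamma<\alpha/l$ there is $C'$ such that all of $\cL_\f$ is absolutely $(C',\gamma)$-good on $V$. Letting $\eps\to0$ shows that the zero set in $V$ of each $g\in\cS_\f$ is null. For Haar measure, (b) gives the exponent $1/l$, which over $\R$ is familiar from estimates of van der Corput type \cite{CCW}.

The following lemma is a two-sided form of \cite[Lemma~7.1]{KLW}.

\begin{lemma}\label{transfer}
Let $\f:U\to K^n$ be an embedding which is bi-Lipschitz near $x_0\in\supp\mu$, and let $\gamma>0$. The following are equivalent:
\begin{itemize}
\item for some $C,D$, the measure $\f_\star\mu$ is $D$-Federer and $(C,\gamma)$-decaying on a neighbourhood of $\f(x_0)$;
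\item for some $C,D$, the measure $\mu$ is $D$-Federer and all of $\cL_\f$ is $(C,\gamma)$-good on a neighbourhood of $x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\f$ is an embedding, the preimage of a small enough neighbourhood of $\f(x_0)$ lies in any given compact neighbourhood of $x_0$. So near $\f(x_0)$ the support of $\f_\star\mu$ is $\f(\supp\mu)$, and there is $\kappa\ge1$ with
\[
B(x,r/\kappa)\subset\f^{-1}\big(B(\f(x),r)\big)\subset B(x,\kappa r)
\]
for $x$ near $x_0$ and small $r$. Hence the two Federer conditions are equivalent, and when they hold these three sets have comparable measure for $x\in\supp\mu$. If $S\subset S'$ and $\mu(S')\ll\mu(S)$, then \eqref{good} for $S'$ implies \eqref{good} for $S$ with a larger constant, because $\|g\|_{\mu,S}\le\|g\|_{\mu,S'}$. The two inclusions thus give the two implications.
\end{proof}

\subsection{Proof of Theorem~\ref{main} using Proposition~\ref{key}}\label{proofmain}
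Near $\mu$-almost every point $x_0$, the map $\f$ is bi-Lipschitz, $\mu$ is $D$-Federer for some $D$, and Proposition~\ref{key} applies with the local decay exponent $\alpha$. By Lemma~\ref{transfer}, $\f_\star\mu$ is Federer and $\gamma$-decaying near $\f(x_0)$ for every $\gamma<\alpha/l$. The preimage of a hyperplane is the zero set of an element of $\cS_\f$, so it is null in each of the neighbourhoods $V$. Countably many of these cover almost all of $U$. Hence $\f_\star\mu$ is nonplanar. \qed

\subsection{Proof of Theorem~\ref{dioph} using Proposition~\ref{key}}
We use the following known criteria. The first assertion is \cite[Theorem~1.3]{K} for $\nu=\infty$ and \cite[Corollary~6.2]{DG} for $\nu=p$. The second is due to Kleinbock and Tomanov \cite{KT}; it is Theorem~10.4 in the arXiv version.

\begin{theorem}[\cite{K,DG,KT}]\label{known}
Let $\mu\neq0$ be a Federer measure on an open set $V\subset\Q_\nu^d$, and let $\f:V\to\cA$ be continuous. Suppose that all of $\cL_\f$ is $(C,\gamma)$-good on $V$ for some $C,\gamma>0$, and that $\f(O\cap\supp\mu)$ affinely spans $\cA$ for every open $O\subset V$ of positive measure. Then $\omega(\f_\star\mu)=\omega(\cA)$. If $\cA=\Q_\nu^n$, then $\f_\star\mu$ is strongly extremal.
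\end{theorem}

Suppose first that $\mu$ is absolutely decaying and Federer. Choose affine coordinates on $\cA$. By Proposition~\ref{key}, almost every point has a neighbourhood $V$ on which the hypotheses of Theorem~\ref{known} hold. This proves Theorem~\ref{dioph} for such $\mu$.

Both conclusions pass from probability measures $\mu_\xi$ to an average $\int\mu_\xi\,d\mathbb P(\xi)$, and the nondegeneracy hypothesis passes from the average to almost every $\mu_\xi$. It is therefore enough to write $\mu$, locally and after normalisation, as an average of absolutely decaying Federer probability measures.

Let $\nu=\infty$. Absolutely decaying measures are Federer by Lemma~\ref{autofed}. A self-similar measure whose support lies in no hyperplane is an average of the required kind by a theorem of Baker \cite[Theorem~1.2]{Baker}. For $\nu=p$, apply Lemmas~\ref{average} and~\ref{selfsim} of the Appendix. \qed

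\section{Notes on the proof of Proposition~\ref{key}}

This section is informal and is not used later. Take first $g=(x_2-x_1^2)^l$. The set where $|g|\le\eps$ is essentially the $s$-neighbourhood of a parabola, with $s=\eps^{1/l}$. In a ball of radius $r$ the parabola lies within $O(r^2)$ of a line. So passing from its $r$-neighbourhood to its $r^2$-neighbourhood multiplies the measure by $O(r^\alpha)$. After about $\log\log(1/s)$ steps one reaches the bound $s^\alpha$, times one constant for each step. This is the iteration of Fishman, Merrill and Simmons \cite[\S3.2]{FMS}.

For general $g$, fix $x$ and record which degree $k$ dominates the Taylor expansion of $g$ on $B(x,r)$. As with a Newton polygon, this degree can only decrease as $r$ decreases. While it equals $k$, halving $r$ divides the size of $g$ by $2^k$. If $|g(x)|\le\eps\|g\|_B$, the degree must therefore stay positive for about $\frac1l\log_2(1/\eps)$ scales or more.

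The main observation is that the points at which a fixed degree $k\ge1$ dominates throughout a range of scales form a set which is flat at the scales well inside that range. This needs no information about the singularities of $g$. The iteration then applies to each of the at most $l$ ranges, and each scale contributes a factor $2^{-\alpha}$.

\section{Points with a dominant Taylor term}\label{dominant}

\subsection{Notation}
Let $\f$, $x_0$ and $\mu$ be as in Proposition~\ref{key}. For $g\in\cS_\f$ put
\[
a_k(x)=\max_{|\beta|=k}|D_\beta g(x)|,\qquad M(x,r)=\max_{0\le k\le l}a_k(x)r^k.
\]
Nondegeneracy says that $M(x_0,1)>0$ for every $g\in\cS_\f$. By compactness and continuity, there is a ball $B_0=B(x_0,2\rho)\subset U$, with $\rho\le1$, on which $M(x,1)\gg1$ uniformly in $g$. Hence
\begin{equation}\label{lower}
M(x,r)\gg r^l\qquad(x\in B_0,\ 0<r\le1).
\end{equation}
Applying Lemma~\ref{taylor} to $f_1,\dots,f_n$, we fix one function $\theta$ such that \eqref{tay} holds for all $g\in\cS_\f$. Let $V$ be the interior of $B(x_0,\rho)$.

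Until the end of Section~\ref{complete} we fix $g\in\cS_\f$ and a ball $B\subset V$ centred in $\supp\mu$, of radius $R\le\rho$. Then $B^{(R)}$ is a ball with the same centre, contained in $B_0$. Implied constants never depend on $g$, on $B$, or on the points and scales considered. By \eqref{tay} and \eqref{lower}, there is a constant $C_0$ such that
\begin{equation}\label{supM}
\|g\|_B\le C_0M(x,R)\qquad(x\in B).
\end{equation}

For $1\le k\le l$ and $0<s\le t\le R$ define the compact set
\[
E_k(s,t)=\{x\in B:\ M(x,s)=a_k(x)s^k,\ \ M(x,t)=a_k(x)t^k\}.
\]
Note that $a_k>0$ on this set. With $k,s,t$ understood, write
\[
H_x(h)=\sum_{|\beta|=k}D_\beta g(x)h^\beta,\qquad\eta(r)=\frac sr+\frac rt+\theta(2r)\quad(s\le r\le t).
\]

\subsection{Flatness}

\begin{lemma}\label{compare}
There is a constant $\eta_0\in(0,1)$ with the following property. Let $x,y\in E_k(s,t)$, $s\le r\le t$, $\|y-x\|\le r$ and $\eta=\eta(r)\le\eta_0$. Then $a_k(y)\le2a_k(x)$, the coefficients of $H_x-H_y$ are $O(\eta a_k(x))$, and
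\begin{equation}\label{period}
|D_\beta H_x(y-x)|\ll\eta\,a_k(x)\,r^{k-|\beta|}\qquad(|\beta|<k).
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in E_k(s,t)$. For $j<k$ we have $a_j(z)\le a_k(z)s^{k-j}$, so $a_j(z)r^j\le(s/r)a_k(z)r^k$. For $j>k$ we have $a_j(z)\le a_k(z)t^{k-j}$, so $a_j(z)r^j\le(r/t)a_k(z)r^k$. In particular $a_k(z)r^k=M(z,r)\gg r^l$. Therefore \eqref{tay} gives
\[
|g(z')-H_z(z'-z)|\ll\eta\,a_k(z)r^k\qquad(z'\in B_0,\ \|z'-z\|\le2r).
\]
Apply this with $z'=y+h$, $\|h\|\le r$, once for $z=x$ and once for $z=y$. We obtain
\[
|H_x(y-x+h)-H_y(h)|\ll\eta\big(a_k(x)+a_k(y)\big)r^k\qquad(\|h\|\le r).
\]
By \eqref{norms}, the coefficient of $h^\beta$ in the polynomial on the left is
\[
O\big(\eta(a_k(x)+a_k(y))r^{k-|\beta|}\big).
\]
For $|\beta|=k$ this coefficient is $D_\beta g(x)-D_\beta g(y)$. This gives $a_k(y)\le2a_k(x)$ if $\eta_0$ is small, and then the second assertion. For $|\beta|<k$ the coefficient is $D_\beta H_x(y-x)$, which gives \eqref{period}.
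\end{proof}

Inequality \eqref{period} says that $y-x$ is an approximate period of $H_x$. We now show that the approximate periods of a form lie near a hyperplane. The proof uses the classical construction of an Auerbach basis.

\begin{lemma}\label{periods}
Let $H$ be a homogeneous polynomial of degree $k\ge1$ on $K^d$ whose largest coefficient has absolute value $a>0$. For $r,\eta>0$, the set
\[
Z=\{v\in B(0,r):\ |D_\beta H(v)|\le\eta ar^{k-|\beta|}\text{ for all }|\beta|<k\}
\]
lies within $O(r\eta^{1/k})$ of a hyperplane. The constant depends only on $K,d,k$.
\end{lemma}

\begin{proof}
We may assume that the compact set $Z$ spans $K^d$. Choose $v_1,\dots,v_d\in Z$ maximising $|\det(v_1,\dots,v_d)|$, and let $\ell_1,\dots,\ell_d$ be the dual basis. By Cramer's rule, $|\ell_i|\le1$ on $Z$. Put $w=1/\max_i\|\ell_i\|$. Then $Z$ lies within $w$ of one of the hyperplanes $\ker\ell_i$.

For $v\in Z$, $|\tau|\le1$ and $\|u\|\le dr$, homogeneity gives
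\[
|H(u+\tau v)-H(u)|=\Big|\sum_{|\beta|<k}\tau^{k-|\beta|}D_\beta H(v)u^\beta\Big|\ll\eta ar^k.
\]
Every $h\in B(0,w)$ equals $\sum_i\ell_i(h)v_i$, with $|\ell_i(h)|\le1$. Starting from $H(0)=0$ and applying the last estimate $d$ times, we get $|H(h)|\ll\eta ar^k$. By \eqref{norms}, $aw^k\ll\eta ar^k$.
\end{proof}

\begin{lemma}\label{flat}
Let $x\in E_k(s,t)$ and $s\le r\le t$. Then $E_k(s,t)\cap B(x,r)$ lies within $O(r\,\eta(r)^{1/l})$ of a hyperplane.
\end{lemma}

\begin{proof}
If $\eta(r)>\eta_0$, take any hyperplane through $x$. Otherwise combine \eqref{period} with Lemma~\ref{periods} for $H=H_x$, and use $\eta(r)^{1/k}\le\eta(r)^{1/l}$.
\end{proof}

\section{Decay along a range of scales}

The first lemma is the covering argument of \cite[\S3.2]{FMS}, stated for an arbitrary flat set.

\begin{lemma}\label{step}
Let $E\subset B\cap\supp\mu$ be compact and let $0<2w\le r\le R$. Suppose that for each $x\in E$ the set $E\cap B(x,r)$ lies within $\kappa w$ of a hyperplane $\Pi_x$. Then
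\[
\mu(E^{(w)})\ll_\kappa(w/r)^\alpha\mu(E^{(r)}).
\]
\end{lemma}

\begin{proof}
Let $X$ be a maximal subset of $E$ with mutual distances greater than $r/2$. Each point of $E^{(w)}$ is within $w$ of a point of $E\cap B(x,r/2)$ for some $x\in X$. It therefore lies in $B(x,r)\cap\Pi_x^{((\kappa+1)w)}$. The balls $B(x,r)$, $x\in X$, are contained in $E^{(r)}\subset B_0$ and have bounded overlap. Apply \eqref{slab} to each of them and sum.
\end{proof}

\begin{lemma}\label{range}
There is a nondecreasing function $\Lambda\ge1$, independent of $g$ and $B$, with $\log\Lambda(m)=o(m)$, such that
\[
\mu\big(E^{(2^{-m}t)}\big)\le\Lambda(m)\,2^{-\alpha m}\mu\big(E^{(t)}\big)
\]
for all integers $m\ge0$, all $k$ and $t$, and all compact $E\subset E_k(2^{-m}t,t)\cap\supp\mu$. If $\theta(r)\ll r$, then $\Lambda(m)\ll(1+m)^A$ for some $A$.
\end{lemma}

\begin{proof}
For integers $u\ge0$ put
\[
\varphi(u)=\max\Big\{1,\Big\lfloor-\tfrac1l\log_2\big(2^{1-u}+\theta(2^{1-u})\big)\Big\rfloor\Big\}.
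\]
This function is nondecreasing, tends to infinity, and satisfies $\varphi(u)\le\max\{1,u\}$. Let $0\le j<m$, $r=2^{-j}t$ and $u=\min\{j,m-j\}$. Since $t\le1$, we have $\eta(r)\le2^{1-u}+\theta(2^{1-u})$, and so $\eta(r)^{1/l}\ll2^{-\varphi(u)}$. Put $F(j)=2^{\alpha j}\mu(E^{(2^{-j}t)})$. Lemmas~\ref{flat} and~\ref{step}, with $w=2^{-\varphi(u)}r$, give
\[
F(j+\varphi(u))\le C_1F(j)
\]
for a constant $C_1\ge1$. Also $j+\varphi(u)\le m$. Starting at $j=0$ and repeating this step, we reach $m$ after a number $N(m)$ of steps which depends only on $m$ and $\varphi$. So we may take $\Lambda(m)=\max_{m'\le m}C_1^{N(m')}$.

For any $u_0\in\N$, at most $2u_0$ steps begin at an index with $u<u_0$, and all other steps have length at least $\varphi(u_0)$. Thus $N(m)\le2u_0+m/\varphi(u_0)$, which shows that $N(m)=o(m)$. If $\theta(r)\ll r$, then $\varphi(u)\gg u$. For each $i$, only $O(1)$ steps then begin at an index with $2^i\le u<2^{i+1}$. Hence $N(m)\ll\log(2+m)$.
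\end{proof}

In cases (b) and (c) there is no loss in the top degree.

\begin{lemma}\label{top}
Assume the hypothesis of Proposition~\ref{key}(b) or (c). Then
\[
\mu(E^{(s)})\ll(s/R)^\alpha\mu(B)
\]
for every compact $E\subset E_l(s,R)\cap\supp\mu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{autofed}, $\mu(B^{(R)})\ll\mu(B)$. We may assume that $E$ is nonempty.

In case (c), $a_l$ is a positive constant. Choose $\beta$ with $|\beta|=l$ and $|D_\beta g|=a_l$, and then $i$ with $\beta_i>0$. Let $\beta'$ be obtained from $\beta$ by lowering $\beta_i$ by one. The function $L=D_{\beta'}g$ is affine, and its $i$-th coefficient has absolute value $|\beta_i|a_l\gg a_l$. On $E$ we have $|L|\le a_{l-1}\le a_ls$. So $E^{(s)}$ lies within $O(s)$ of a hyperplane, and we apply \eqref{slab} to the ball $B^{(R)}$.

In case (b), let $\delta$ be a small constant, to be fixed below. We may assume that $s\le\delta^2R$. Splitting $E$ into $O_\delta(1)$ compact parts, we may also assume that its diameter is at most $\delta R$. For $s/\delta\le r\le\delta R$ we have $\eta(r)\le\eta_\delta:=2\delta+\theta(2\delta)$, and we require $\eta_\delta\le\eta_0$.

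Fix $z\in E$ and put $a=a_l(z)$. Let $x,y\in E$ and $v=y-x$, with $\|v\|\ge s/\delta$. Lemma~\ref{compare} for the pair $z,x$ with $r=\delta R$ shows that $a_l(x)\le2a$ and that $H_x-H_z$ has coefficients $O(\eta_\delta a)$. For the pair $x,y$ with $r=\|v\|$, it gives $|H_x(v)|\ll\eta_\delta a\|v\|^l$. Hence
\begin{equation}\label{cone}
|H_z(v)|\ll\eta_\delta\,a\|v\|^l,
\end{equation}
with a constant independent of $\delta$. By \eqref{norms} and homogeneity, there is $e$ with $\|e\|=1$ and $|H_z(e)|\gg a$. If $\|v-\tau e\|\le\kappa\|v\|$ for some $\tau\in K$ and $\kappa\le1/2$, then $|\tau|\asymp\|v\|$ and
\[
|H_z(v)|\ge|\tau|^l|H_z(e)|-O(\kappa a\|v\|^l).
\]
This contradicts \eqref{cone} once $\kappa$ and $\delta$ are fixed small enough. Thus $\dist(y-x,Ke)\gg\|y-x\|$.

Choose $i$ with $|e_i|=1$, and project along $e$ onto the hyperplane $\{x_i=0\}$. A maximal $(s/\delta)$-separated subset of $E$ is mapped injectively to a set of diameter $O(R)$ with mutual distances $\gg s$. So it has $O((R/s)^{d-1})$ points. The balls of radius $2s/\delta\le R$ about these points cover $E^{(s)}$. By \eqref{thick}, each has measure $O((s/R)^{d-1+\alpha}\mu(B^{(R)}))$. The lemma follows.
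\end{proof}

\section{Completing the proof of Proposition~\ref{key}}\label{complete}

We may assume that $C_0\eps\le1/2$. Let $T\ge1$ be the largest integer with $C_0\eps\le2^{-T}$, and put $r_j=2^{-j}R$. Let $x\in B\cap\supp\mu$ satisfy $|g(x)|\le\eps\|g\|_B$. By \eqref{supM},
\begin{equation}\label{small}
|g(x)|\le2^{-T}M(x,R).
\end{equation}

For $0\le j<T$ choose $k_j\in\{0,\dots,l\}$ with $M(x,r_j)=a_{k_j}(x)r_j^{k_j}$. From the definition of $M$,
\begin{equation}\label{slopes}
2^{-k_j}M(x,r_j)\le M(x,r_{j+1})\le2^{-k_{j+1}}M(x,r_j)\qquad(0\le j<T-1).
\end{equation}
In particular $k_0\ge k_1\ge\dots\ge k_{T-1}$. For $1\le k\le l$, let $m_k$ be the number of indices $j$ with $k_j=k$. We claim that
\begin{equation}\label{profile}
0\le m_k\le T,\qquad m_1+2m_2+\dots+lm_l\ge T.
\end{equation}
This is clear if no $k_j$ is zero. Otherwise let $J$ be the first index with $k_J=0$. Then \eqref{slopes} gives $|g(x)|=M(x,r_J)\ge2^{-\sum_kkm_k}M(x,R)$, and the claim follows from \eqref{small}.

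Put $n_k=m_k+\dots+m_l$ and $n_{l+1}=0$. Then $k_j=k$ exactly when $n_{k+1}\le j<n_k$. So $x$ belongs to the compact set
\[
E=E(m_1,\dots,m_l)=\supp\mu\cap\bigcap_{k:\,m_k\ge1}E_k(r_{n_k-1},r_{n_{k+1}}).
\]
Lemma~\ref{range}, with $m=m_k-1$ and $t=r_{n_{k+1}}$, gives
\[
\mu\big(E^{(r_{n_k})}\big)\le2^\alpha\Lambda(m_k)2^{-\alpha m_k}\mu\big(E^{(r_{n_{k+1}})}\big)
\]
if $m_k\ge1$, and this inequality is trivial if $m_k=0$. For $k=l$, together with Lemma~\ref{autofed}, it yields
\[
\mu\big(E^{(r_{n_l})}\big)\ll\Lambda_*2^{-\alpha m_l}\mu(B)
\]
with $\Lambda_*=\Lambda(T)$. In cases (b) and (c), Lemma~\ref{top} allows us to take $\Lambda_*=1$ instead. Multiplying these estimates, we get
\[
\mu(E)\ll\Lambda_*\,\mu(B)\,2^{-\alpha m_l}\prod_{k<l}\Lambda(m_k)2^{-\alpha m_k}.
\]

Now sum over all $(m_1,\dots,m_l)$ satisfying \eqref{profile}. The sum over $m_l\ge\frac1l(T-\sum_{k<l}km_k)$ is geometric. Hence the left side of \eqref{keyeq} is
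\[
\ll\Lambda_*\,2^{-\alpha T/l}\mu(B)\prod_{k<l}\ \sum_{m\ge0}\Lambda(m)2^{-\alpha(1-k/l)m}.
\]
Each series converges because $\log\Lambda(m)=o(m)$. Since $2^{-T}\asymp\eps$, we obtain \eqref{keyeq} with $\Psi(\eps)\ll\Lambda_*$. All the stated bounds for $\Psi$ now follow from Lemmas~\ref{taylor} and~\ref{range}. \qed

\section{Proof of Theorem~\ref{converse}}

We shall use one consequence of goodness. If $\mu$ is $D$-Federer and $g$ is $(C,\gamma)$-good on an open set $O$, then for any $m\ge(CD)^{1/\gamma}$ we have
\begin{equation}\label{doubling}
\|g\|_{\mu,B(x,3r)}\le m\|g\|_{\mu,B(x,r)}\qquad(x\in\supp\mu,\ B(x,3r)\subset O).
\end{equation}
This follows from \eqref{good} for $B(x,3r)$, because $|g|\le\|g\|_{\mu,B(x,r)}$ almost everywhere on $B(x,r)$.

Taking $\f$ to be the identity, we see that $\mu$ is friendly. In particular it has no atoms. Fix a ball $B_0\subset U$. Let $N$ be the set of points of $\supp\mu$, in the interior of $B_0$, such that $\mu$ is $(C,\alpha)$-decaying on some neighbourhood for some $C,\alpha$, but is not absolutely $(C,\alpha)$-decaying on any neighbourhood for any $C,\alpha$. It suffices to show that $N$ is null. We do this by applying the hypothesis to a generic perturbation of the Veronese map $\bv:K^d\to K^n$.

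By the $C^l$ norm we mean the supremum of the derivatives of order at most $l$ if $K=\R$, and of the functions $\bar\Phi_\beta$ with $|\beta|\le l$ otherwise. The $C^l$ maps $K^d\to K^n$ of finite norm which vanish outside $B_0$ form a Banach space. Let $\cU$ be a small open ball about $0$ in this space. For $\bu\in\cU$ and $\f=\bv+\bu$, the first $d$ coordinates of $\f$ differ from the identity by a $\frac12$-Lipschitz map. The $n\times n$ matrix $(D_\beta\f(x))_{1\le|\beta|\le l}$ is invertible for all $x$, since it is unitriangular for $\bu=0$ and $B_0$ is compact. So $\f$ is a nonsingular $l$-nondegenerate embedding, and it is bi-Lipschitz on $B_0$.

Fix a countable base of the topology. For $m\in\N$ and a basic open set $O\subset B_0$ meeting $N$, let $\cF(O,m)$ be the set of $\bu\in\cU$ such that \eqref{doubling} holds for all $g\in\cL_{\bv+\bu}$. This set is closed in $\cU$, because for fixed $x$, $r$ and fixed coefficients of $g$, both sides of \eqref{doubling} are continuous in $\bu$.

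\begin{lemma}
The set $\cF(O,m)$ has empty interior.
\end{lemma}

\begin{proof}
Suppose that $\bu$ is an interior point. Put $\f=\bv+\bu$ and take $z\in O\cap N$. If $\|L\|_{\mu,B}\gg\|L\|_B$ held for all affine $L$ and all small balls $B$ centred in $\supp\mu$ near $z$, then decay near $z$ would imply absolute decay. So there are balls $B_j=B(x_j,r_j)$, with $x_j\in\supp\mu$, $x_j\to z$ and $r_j\to0$, and affine functions $L_j\ne0$ with $\|L_j\|_{\mu,B_j}=o(\|L_j\|_{B_j})$. Subtracting $L_j(x_j)$ and rescaling, we may assume that
\[
L_j(x)=\ell_j(x-x_j),\qquad\|\ell_j\|=1,\qquad\|L_j\|_{\mu,B_j}=o(r_j).
\]

We first find points of $B_j\cap\supp\mu$ far from $x_j$. Let $\Delta_j(r)$ be the largest distance from $x_j$ to a point of $B(x_j,r)\cap\supp\mu$. Apply \eqref{doubling} to the functions $f_i-f_i(x_j)$. As $\f$ is bi-Lipschitz, we get $\Delta_j(3r)\ll\Delta_j(r)$ whenever $B(x_j,3r)\subset O$. Let $t_j=\dist(x_j,\supp\mu\setminus B_j)\ge r_j$. Since $z$ is not isolated in $\supp\mu$, we have $t_j\to0$. Thus for large $j$,
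\[
r_j\le t_j\le\Delta_j(3t_j/2)\ll\Delta_j(t_j/2)\le\Delta_j(r_j).
\]
Hence there are a fixed $k\in\N$ and points $y_j\in B_j\cap\supp\mu$ such that $B(x_j,s_j)$ and $B(y_j,s_j)$ are disjoint, where $s_j=3^{-k}r_j$.

The matrices $(D_\beta\f(x_j))$ and their inverses are bounded. So there is $g_j=c_{j,0}+\sum_ic_{j,i}f_i$, with $\max_{i\ge1}|c_{j,i}|\asymp1$, whose Taylor polynomial of order $l$ at $x_j$ is $L_j^l$. By Lemma~\ref{taylor},
\[
\|g_j\|_{\mu,B_j}=o(r_j^l).
\]
Choose functions $\psi_j$ of bounded $C^l$ norm, supported in $B(y_j,s_j)$, with $|\psi_j(y_j)|\asymp r_j^l$. Over $\R$ we rescale a fixed bump function. Otherwise we take a multiple of the indicator function of the ball, and use \eqref{locconst} in each variable.

Choose $i=i(j)\ge1$ with $|c_{j,i}|\asymp1$. For a fixed small $\tau\ne0$ and large $j$, adding $\tau\psi_j$ to the $i$-th coordinate of $\bu$ gives another element of $\cF(O,m)$. So $\tilde g_j=g_j+\tau c_{j,i}\psi_j$ satisfies \eqref{doubling}. Applying it $k$ times, we get for large $j$
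\[
r_j^l\ll|\tilde g_j(y_j)|\le m^k\|\tilde g_j\|_{\mu,B(x_j,s_j)}=m^k\|g_j\|_{\mu,B(x_j,s_j)}=o(r_j^l),
\]
a contradiction.
\end{proof}

By Baire's theorem, some $\bu\in\cU$ lies in none of the sets $\cF(O,m)$. Put $\f=(\bv+\bu)|_U$. By Lemma~\ref{transfer} and \eqref{doubling}, no point of $\f(N)$ has a neighbourhood on which $\f_\star\mu$ is $D$-Federer and $(C,\gamma)$-decaying for some $D,C,\gamma$. Since $\f_\star\mu$ is friendly, $N$ is null. \qed

\section{Proof of Theorem~\ref{sharp}, and a singular example}

\subsection{Parts (i) and (ii)}
If $L$ is affine, then $L^l\in\cL_\bv$. If $\bv_\star\mu$ is $\gamma$-decaying, Lemma~\ref{transfer} therefore shows that near almost every point all affine functions are $(C,l\gamma)$-good. Absolute decay with any exponent gives $\|L\|_{\mu,B}\gg\|L\|_B$ locally. This proves (i).

If $d=1$, then \eqref{thick} is the case $\Pi=\{x\}$ of \eqref{slab}. So (ii) follows from Proposition~\ref{key}(b) and the argument of \S\ref{proofmain}.

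\subsection{Part (iii)}
We take a product measure which misses absolute $\alpha$-decay by a logarithm along horizontal hyperplanes. We then bend these hyperplanes so that no affine hyperplane can follow them.

\medskip
\noindent\emph{A measure on the line.} If $K=\R$, let $I=[0,1]$ and $b=3$, and use ternary expansions. Otherwise let $I$ be the ring of integers, and use expansions in a uniformiser with $b$ digits, one of which is $1$. Let $\lambda$ be Haar measure on $K$ with $\lambda(I)=1$. Fix $A>0$ and put
\[
p_j=b^{-\alpha}\Big(1+\frac1{j+j_0}\Big)^A\qquad(j\ge1),
\]
where $j_0$ is so large that $p_1<1$. Note that $p_j\ge1/b$. Let $\sigma$ be the probability measure on $I$ under which the digits are independent, the $j$-th digit equals $1$ with probability $p_j$, and its other values are equally likely.

All digit probabilities are bounded below. In the real case the digits $0$ and $2$ are equally likely, so adjacent ternary intervals of equal length have comparable measure, as in Kahane's classical example of a singular doubling measure. Thus in all cases $\sigma$ is $D$-Federer on $K$ for some $D$, with support $I$. The product of the $p_j$ over $i<j\le k$ is $\asymp b^{-\alpha(k-i)}\big((k+1)/(i+1)\big)^A$. This has two consequences. First, if the digits of $z_0$ are eventually $1$, then
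\begin{equation}\label{heavy}
\sigma(B(z_0,s))\gg_{z_0}s^\alpha\log^A(1/s)\qquad(0<s\le1/2).
\end{equation}
Second, let $\sigma'$ be the normalised restriction of $\sigma$ to a ball of radius $r\le1/2$ centred in $I$. Every ball of radius $s\le r$ has $\sigma'$-measure $O\big((s/r)^\alpha(\log s/\log r)^A\big)$. Here $\log s/\log r\le2+\max\{0,\log_2(r^2/s)\}$. Hence for all $z\in K$ and all $s>0$,
\begin{equation}\label{light}
\sigma'(B(z,s))\ll(s/r)^\alpha\max\{1,(r^2/s)^{1/4}\}.
\end{equation}

\medskip
\noindent\emph{The measure and the map.} Put
\[
\mu_0=(\lambda|_I)^{d-1}\times\sigma,\qquad S(x)=(x_1,\dots,x_{d-1},x_d+x_1^2),\qquad\mu=S_\star\mu_0,\qquad\f=\bv\circ S^{-1}.
\]
The map $S$ is a polynomial automorphism. So $\mu$ is Federer near every point and $\f$ is a nonsingular embedding. No element of $\cS_\bv$ vanishes to order greater than $l$ at any point. The same is then true of $\cS_\f$, so $\f$ is $l$-nondegenerate.

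Let $B$ be a ball centred at $S(x)$, where $x\in I^d$ and the digits of $x_d$ are eventually $1$. Such centres are dense in $\supp\mu$. The function $g(y)=(y_d-y_1^2-x_d)^l$ lies in $\cL_\f$ and has $\|g\|_{\mu,B}>0$. By \eqref{heavy},
\begin{equation}\label{loglower}
\mu\{y\in B:|g(y)|\le\eps\}\gg_B\eps^{\alpha/l}\log^A(1/\eps)\qquad(\eps\to0).
\end{equation}
By Lemma~\ref{transfer}, $\f_\star\mu$ is not $(C,\alpha/l)$-decaying on any open set meeting its support.

\medskip
\noindent\emph{Absolute decay.} It remains to verify \eqref{slab} for $\mu$ and small balls. Since $S$ is locally bi-Lipschitz and $\mu_0$ is Federer, it suffices to prove that
\begin{equation}\label{target}
\mu_0\{x\in Q:|G(x)|\le w\}\ll(w/r)^\alpha\mu_0(Q)\qquad(0<w\le r\le1/2).
\end{equation}
Here $Q$ is a ball of radius $r$ centred in $I^d$, and
\[
G(x)=c_0+\sum_{i<d}c_ix_i+c_d(x_d+x_1^2),\qquad\max_{1\le i\le d}|c_i|\asymp1.
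\]
Choose $1\le i<d$ with $|c_i|$ maximal. If $|c_d|\le|c_i|/4$, then $G$, as a function of $x_i\in I$, multiplies distances by at least $|c_i|/2\gg1$. Fubini's theorem gives \eqref{target} even with exponent $1$.

Otherwise we may assume that $c_d=1$. Fix $x_2,\dots,x_{d-1}$ and complete the square. We are reduced to showing that
\begin{equation}\label{target2}
(\lambda\times\sigma')\{(u,z):u\in J,\ |z+u^2-c|\le w\}\ll r(w/r)^\alpha
\end{equation}
for every $c\in K$ and every ball $J\subset K$ of radius $r$.

Split $J$ into pieces $J_\rho$, indexed by $\rho=2^j\sqrt w$, $j\ge0$. The first is given by $|u|\le\sqrt w$, and the others by $\rho/2<|u|\le\rho$. Put $\rho'=\min\{\rho,r\}$ and $s=w+\rho\rho'$. On $J_\rho$ the function $u^2$ varies by $O(\rho\rho')$, so the relevant values of $z$ lie in one ball of radius $O(s)$. For fixed $z$, the relevant $u\in J_\rho$ form a set of measure
\[
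\ll\min\{\rho',w/\rho\}\asymp\rho'w/s.
\]
The bound $w/\rho$ is trivial for the first piece. For the others, two solutions $u,u'$ satisfy $|u-u'||u+u'|\le2w$, and one of the two factors is $\gg\rho$ because $\operatorname{char}K\ne2$.

By \eqref{light}, and since $s\ge w$, $s\ge\rho'^2$ and $\alpha\le1$, the contribution of $J_\rho$ is
\[
\ll\rho'\,\frac ws\Big(\frac sr\Big)^\alpha\Big(\frac r{\rho'}\Big)^{1/2}\le\Big(\frac wr\Big)^\alpha(r\rho')^{1/2}.
\]
The sum over $\rho\le r$ is geometric, and only $O(1)$ pieces with $\rho>r$ are nonempty. This proves \eqref{target2}, and with it Theorem~\ref{sharp}. \qed

\subsection{Nonsingularity cannot be dropped}\label{singular}
Let $K=\Q_\nu$, let $I$ be $(0,1)$ or $\Z_p$, and let $\mu$ be Haar measure on $I^2$. There is a $C^\infty$ embedding $\phi:I\to K$ such that, for all $y_0$ in a set of positive measure, $|\phi(y)-\phi(y_0)|\ll_k|y-y_0|^k$ for every $k$. Over $\R$, integrate a nonnegative smooth function whose zero set is a Cantor set of positive measure. Over $\Q_p$, take $\phi(\sum_{i\ge0}a_ip^i)=\sum_{i\ge0}a_ip^{3^i}$, where the $a_i$ are the digits. This variant of a classical example of Dieudonn\'e is $C^\infty$ by \eqref{locconst}.

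The map $\f(x,y)=(x,x^2+\phi(y))$ is a $C^\infty$ embedding and is $2$-nondegenerate everywhere. Fix $x_0\in I$ and $y_0$ as above. Let $L$ be the affine function with
\[
L\circ\f(x,y)=(x-x_0)^2+\phi(y)-\phi(y_0).
\]
For $y_1\ne y_0$ close to $y_0$, put $r=|\phi(y_1)-\phi(y_0)|$ and $B=B(\f(x_0,y_0),r)$. Then $\|L\|_{\f_\star\mu,B}\ge r$ and $\f_\star\mu(B)\le2r$. For fixed $\delta>0$ and small $r$, the rectangle $|x-x_0|\le r/4$, $|y-y_0|\le r^\delta$ is mapped into $B\cap\{|L|<2r^2\}$. So $(C,\gamma)$-decay near $\f(x_0,y_0)$ would give $r^{1+\delta}\ll r^{1+\gamma}$, which is false for $\delta<\gamma$. Hence $\f_\star\mu$ is not friendly.

\section{Appendix}

\subsection{Ultrametric calculus}

\begin{proof}[Proof of Lemma~\ref{taylor}]
Over $\R$ this is Taylor's theorem. Let $K$ be ultrametric. In one variable, the recursion defining divided differences gives
\[
F(y)=\sum_{i<m}D_iF(x)(y-x)^i+\bar\Phi_mF(y,x,\dots,x)(y-x)^m.
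\]
Apply this to $g$ in the first variable with $m=l$. For each $i<l$, apply it to the coefficient of $(y_1-x_1)^i$ in the second variable with $m=l-i$, and continue in this way. As in \cite[Proposition~11.1]{BDG}, the result is
\[
g(y)=\sum_{|\beta|<l}D_\beta g(x)(y-x)^\beta+\sum_{|\beta|=l}\bar\Phi_\beta g(z_\beta)(y-x)^\beta,
\]
where every node of $z_\beta$ in the $i$-th variable is $x_i$ or $y_i$. Now \eqref{tay} follows from the uniform continuity of the functions $\bar\Phi_\beta g$ over $B_0$. If $g$ is $C^{l+1}$, use the same formula with $l+1$ in place of $l$.
\end{proof}

We have also used the following bound. If a function $F$ of one ultrametric variable satisfies $|F|\le1$ and is constant on balls of radius $s$, then
\begin{equation}\label{locconst}
|\bar\Phi_kF|\le s^{-k}.
\end{equation}
This follows by induction on $k$. If all nodes lie in one ball of radius $s$, a divided difference of positive order vanishes. Otherwise we apply the recursion to two nodes at distance greater than $s$.

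\subsection{Absolutely decaying measures over ultrametric fields}
Let $K$ be ultrametric. Given a ball $B_0$ of radius $R\in|K^\times|$ and a number $\delta\in|K^\times|$ with $\delta<1$, we call the balls of radius $\delta^jR$ in $B_0$, $j\ge0$, \emph{cells}. Each cell is the disjoint union of $\delta^{-d}$ cells of the next generation, its \emph{children}.

\begin{lemma}\label{onestep}
Suppose that there is $0<\kappa<1$ such that $\mu(B\cap\Pi^{(\delta r)})\le\kappa\mu(B)$ for every cell $B$ of radius $r$ and every hyperplane $\Pi$. Then $\mu$ is absolutely $(C,\alpha)$-decaying on $B_0$ for some $C,\alpha>0$.
\end{lemma}

\begin{proof}
The set $B\cap\Pi^{(\delta^jr)}$ is a disjoint union of cells of radius $\delta^jr$. By induction its measure is at most $\kappa^j\mu(B)$. Every ball in $B_0$ is a disjoint union of cells of comparable radius. This gives \eqref{slab} with $\alpha=\log\kappa/\log\delta$.
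\end{proof}

The idea of removing the Federer condition by averaging is taken from Baker's work \cite{Baker} on real self-similar measures. In the ultrametric case, randomised rounding achieves this for every absolutely decaying measure.

\begin{lemma}\label{average}
Let $\mu$ be a probability measure on $B_0$ which is absolutely $(C,\alpha)$-decaying on $B_0$. Then $\mu=\int\mu_\xi\,d\mathbb P(\xi)$, where each $\mu_\xi$ is an absolutely decaying Federer probability measure on $B_0$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that the hypothesis of Lemma~\ref{onestep} holds with $\kappa=1/4$, and put $q=4\delta^{-d}$. For each cell $B$ with $\mu(B)>0$, partition $[0,1)$ into half-open intervals $I_{B'}$ of lengths $\mu(B')/\mu(B)$, indexed by the children $B'$ of $B$. Choose $\xi_B\in[0,1)$ uniformly and independently for all such $B$, and put
\[
P_\xi(B')=\tfrac1q\,\#\{0\le i<q:(i+\xi_B)/q\in I_{B'}\}.
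\]
These numbers sum to $1$ over the children of $B$. Each is a multiple of $1/q$, has mean $\mu(B')/\mu(B)$, differs from its mean by at most $1/q$, and vanishes if $\mu(B')=0$.

Let $\mu_\xi$ be the probability measure which divides the mass of each cell among its children in these proportions. By independence, $\int\mu_\xi(B)\,d\mathbb P=\mu(B)$ for every cell, and hence for every Borel set. A child of positive mass has at least $1/q$ of the mass of its parent, so $\mu_\xi$ is Federer. Finally, $B\cap\Pi^{(\delta r)}$ is a union of children of $B$, so its $\mu_\xi$-measure is at most $(\frac14+\delta^{-d}/q)\mu_\xi(B)=\frac12\mu_\xi(B)$. Apply Lemma~\ref{onestep}.
\end{proof}

Under the open set condition, and for the natural weights, the last lemma is the decay statement of \cite[Proposition~3.2]{BDG}, which goes back to \cite{KLW,KT}.

\begin{lemma}\label{selfsim}
A self-similar measure on $\Q_p^d$ whose support lies in no hyperplane is absolutely decaying.
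\end{lemma}

\begin{proof}
Let $X=\supp\mu$, and let $\Delta$ be its diameter. Choose affinely independent points $z_0,\dots,z_d\in X$. There is $\delta_0>0$ such that every hyperplane $\Pi$ is at distance greater than $\delta_0$ from some $z_i$. Then $\Pi^{(\delta_0)}$ is disjoint from $B(z_i,\delta_0)$. So there is $\kappa<1$ with $\mu(\Pi^{(\delta_0)})\le\kappa$ for all $\Pi$.

For a word $u$, let $h_u$, $w_u$ and $\rho_u$ be the corresponding similitude, weight and contraction ratio. Let $\rho_{\min}$ be the least ratio of the generators. Given $r<\Delta$, we have $\mu=\sum_uw_u(h_u)_\star\mu$, where $u$ runs over the minimal words with $\rho_u\Delta\le r$. These words satisfy $\rho_u\Delta>\rho_{\min}r$. If $\delta\le\delta_0\rho_{\min}/\Delta$, then
\[
(h_u)_\star\mu\big(\Pi^{(\delta r)}\big)=\mu\big((h_u^{-1}\Pi)^{(\delta r/\rho_u)}\big)\le\kappa.
\]
By the ultrametric inequality, a ball $B$ of radius $r$ either contains $h_u(X)$ or is disjoint from it. Summing over the words with $h_u(X)\subset B$ gives $\mu(B\cap\Pi^{(\delta r)})\le\kappa\mu(B)$. Thus Lemma~\ref{onestep} applies on every ball of radius less than $\Delta$.
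\end{proof}

\end{document}
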